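\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=20mm,includefoot]{geometry}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\sv}[1]{[\texttt{#1}]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Odd length and the two colors of a Dynkin diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the product formulas of Brenti and Carnevale for the signed generating function of the odd length. It covers all Weyl groups, including that of type $E_8$, and uses no computer. In types $E$ and $F$ the formulas are read off from at most eight positive roots, which are found by coloring the Dynkin diagram with two colors.
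\end{abstract}

\section{Introduction}

The odd length first appeared, for permutations, in the work of Klopsch and Voll on finite formed spaces \cite{KV}. Versions for types $B$ and $D$ followed in \cite{VS}, \cite{VS2}, and \cite{BC2}, and the product formulas conjectured in types $A$ and $B$ were established in \cite{BC1} and, for type $B$, also in \cite{Lan}. Brenti and Carnevale \cite{BC} then extended the statistic to all Weyl groups, as the number of inversions of odd height. Their main theorem \cite[Theorem 6.1]{BC} factors its signed generating function in the classical types and in types $F_4$, $E_6$, and $E_7$. The classical types are treated by separate arguments on signed permutations, and the exceptional ones by a computer summation over the group. Stembridge \cite{Ste} added type $E_8$, proved that the generating function is divisible by that of any parabolic subgroup, and described its factors through the degrees of an associated reflection group. The same products occur earlier in work of Casian and Kodama \cite{CK}, who use \'etale cohomology to evaluate an alternating sum over the Weyl group that counts blow-ups of the Toda lattice.

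Our aim is a proof of the factorization that can be checked entirely by hand. Its first step, Lemma~\ref{orbit}, is Stembridge's reduction to perfect cosets \cite[\S 5]{Ste}, which we prove directly. In the classical types at most four terms remain, as was found for type $B$ in \cite[\S 5.1]{BC}, and one table settles all four families. In the exceptional types the reduction still leaves a computation: for $E_8$ one would have to find a simple system for the subsystem orthogonal to each of the $240$ roots, and then count odd inversions. Our contribution is to remove this computation. We color the Dynkin diagram with two colors and show that, simple roots aside, a long root contributes if and only if it is orthogonal to all the vertices of one color. The simple roots cancel in pairs, and in type $E$ the contribution of each remaining root depends only on its height. Apart from textbook facts on root systems we use no earlier results. Two of the formulas printed in the 2017 version of \cite{BC}, those for $C_n$ and $F_4$, need correcting, and we prove them in corrected form (see Remark~\ref{correct}).

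Notation is fixed in \S 2, and in \S 3 the sum over the group is replaced by a sum over an orbit. This sum is evaluated in \S 4 for the classical types and in \S 5 for the exceptional ones. In \S 6 we assemble the theorem.

\section{Preliminaries}

Let $\Phi$ be a reduced crystallographic root system in a Euclidean space $V$, with Weyl group $W$, simple roots $\Delta$, and positive roots $\Phi^+$. The \emph{height} $\hgt(\alpha)$ of a root is the sum of its coordinates in the basis $\Delta$. A root is \emph{odd} or \emph{even} if its height is. An \emph{inversion} of $w\in W$ is a root $\alpha\in\Phi^+$ with $w(\alpha)<0$. The length $\ell(w)$ counts the inversions of $w$, and the \emph{odd length} $L(w)$ counts the odd ones. Put $t_\alpha:=-x$ if $\alpha$ is odd and $t_\alpha:=-1$ if $\alpha$ is even. We want to compute
\[
F(\Phi):=\sum_{w\in W}(-1)^{\ell(w)}x^{L(w)}=\sum_{w\in W}\ \prod_{\alpha\in\Phi^+,\ w(\alpha)<0}t_\alpha .
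\]
Since $W$ is transitive on positive systems, $F(\Phi)$ depends only on the type of $\Phi$. It is multiplicative over irreducible components, and $F(\emptyset)=1$.

The following standard facts are used without further mention (see \cite[Ch.~VI, \S 1]{Bou} and \cite[Ch.~1]{Hum}).
\begin{enumerate}
\item For $\gamma\in\Delta$ the reflection $s_\gamma$ permutes $\Phi^+\setminus\{\gamma\}$.
\item For $v\in V$ the set $\Phi_v:=\Phi\cap v^\perp$ is a root system, whose Weyl group is the stabilizer $W_v$ of $v$. It has the positive system $\Phi_v^+:=\Phi_v\cap\Phi^+$. The corresponding simple system $\Delta_v$ consists of the elements of $\Phi_v^+$ that are not a sum of two elements of $\Phi_v^+$.
\item If $\Phi$ is irreducible, its Dynkin diagram is a tree with vertex set $\Delta$. The support of a root is connected, and the sum of the vertices of a path is a root.
\item If $\Phi$ is irreducible, its long roots (all roots, if there is only one length) form the orbit of the highest root $\theta$. Scale them to have squared length $2$. If $\beta$ is long and $\alpha\neq\pm\beta$ is a root, then $(\alpha,\beta)\in\{0,\pm1\}$ and $s_\beta(\alpha)=\alpha-(\alpha,\beta)\beta$.
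\end{enumerate}

\section{Reduction to an orbit}

In this section we fix a dominant vector $\lambda\in V$, so that $(\alpha,\lambda)\geq0$ for all $\alpha\in\Phi^+$, and sort the elements $w$ by the value of $w^{-1}(\lambda)$. For $v\in W\lambda$ let
\[
S(v):=\sum_{w(v)=\lambda}(-1)^{\ell(w)}x^{L(w)},\qquad
N(v):=\{\alpha\in\Phi^+ : (\alpha,v)<0\},\qquad
m(v):=\prod_{\alpha\in N(v)}t_\alpha .
\]
Then $F(\Phi)=\sum_{v\in W\lambda}S(v)$. The next definition and lemma are Stembridge's \cite[\S 5]{Ste}, phrased for vectors instead of cosets.

\begin{defn}
A vector $v$ is \emph{perfect} if every element of $\Delta_v$ is odd as a root of $\Phi$.
\end{defn}

\begin{lem}\label{orbit}
Let $v\in W\lambda$. Then $S(v)=m(v)F(\Phi_\lambda)$ if $v$ is perfect, and $S(v)=0$ otherwise.
\end{lem}
\begin{proof}
Choose $u\in W$ with $u(v)=\lambda$ and $u(\Phi_v^+)=\Phi_\lambda^+$. The elements that send $v$ to $\lambda$ are $w=u\tau$ with $\tau\in W_v$. Since $(w(\alpha),\lambda)=(\alpha,v)$, a root $\alpha\in\Phi^+\setminus\Phi_v$ is an inversion of $w$ exactly when $\alpha\in N(v)$. A root $\alpha\in\Phi_v^+$ is an inversion of $w$ exactly when $\tau(\alpha)<0$. Hence
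\begin{equation}\label{coset}
S(v)=m(v)\sum_{\tau\in W_v}\ \prod_{\alpha\in\Phi_v^+,\ \tau(\alpha)<0}t_\alpha .
\end{equation}
If $v$ is perfect, heights in $\Phi_v$ and in $\Phi$ agree modulo $2$, so the sum is $F(\Phi_v)=F(\Phi_\lambda)$. If some $\gamma\in\Delta_v$ is even, then $s_\gamma$ permutes $\Phi_v^+\setminus\{\gamma\}$ and preserves parity. As $\gamma$ is an inversion of exactly one of $\tau$ and $\tau s_\gamma$, and $t_\gamma=-1$, their terms cancel.
\end{proof}

\section{Classical types}

We realize $A_{n-1}$, $B_n$, $C_n$, and $D_n$ in $\mathbb R^n$ as in \cite{BC}. The simple roots are $e_{i+1}-e_i$ for $1\le i<n$, together with $e_1$ in type $B$, $2e_1$ in type $C$, and $e_1+e_2$ in type $D$. Thus $\hgt(e_j-e_i)=j-i$, $\hgt(e_i)=i$, and $\hgt(2e_i)=2i-1$, while $\hgt(e_i+e_j)$ is $i+j$, $i+j-1$, and $i+j-2$ in types $B$, $C$, and $D$ respectively. We let $A_0=D_1=\emptyset$ and
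\[
f_i:=1+(-1)^{i-1}x^{\lfloor i/2\rfloor}.
\]

\begin{pro}\label{classical}
Let $n\geq2$. Then
\begin{align*}
F(A_{n-1})&=f_n\,F(A_{n-2}), & F(B_n)&=(1-x^n)\,F(B_{n-1}),\\
F(C_n)&=f_nf_{n+1}\,F(C_{n-1}), & F(D_n)&=f_n^2\,F(D_{n-1}).
\end{align*}
\end{pro}
\begin{proof}
Take $\lambda=e_n$, so that $\Phi_\lambda$ is the preceding system of the same family. The orbit consists of the vectors $e_i$ in type $A$ and $\pm e_i$ otherwise. The vectors $\pm e_n$ are perfect. For $1<i<n$ the vectors $\pm e_i$ are not, since $e_{i+1}-e_{i-1}\in\Delta_{e_i}$. The only non-simple root of $\Phi$ that can occur in $\Delta_{e_1}$ is $e_2$ in type $B$, $2e_2$ in type $C$, and $e_2+e_3$ in type $D$. These have heights $2$, $3$, and $3$, so $\pm e_1$ is perfect except in type $B$.

We have $m(e_n)=1$. With $\varepsilon:=(-1)^{n-1}$ and $a:=\lfloor n/2\rfloor$, the other perfect vectors give
\[
\begin{array}{r|l|l|l}
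v & \text{types} & \text{heights of the roots in }N(v) & m(v)\\ \hline
e_1 & A,C,D & 1,\dots,n-1 & \varepsilon x^a\\
-e_1 & C & 1,\dots,n & -\varepsilon x^{n-a}\\
-e_1 & D & 1,\dots,n-1 & \varepsilon x^a\\
-e_n & B,C & 1,\dots,2n-1 & -x^n\\
-e_n & D & 1,\dots,2n-3,\text{ and }n-1\text{ again} & x^{2a}
\end{array}
\]
Since $f_n=1+\varepsilon x^a$ and $f_{n+1}=1-\varepsilon x^{n-a}$, Lemma~\ref{orbit} gives the four identities.
\end{proof}

\section{Exceptional types}

Here we take $\lambda=\theta$, so that the orbit is the set of long roots. We first determine which of them contribute, and then add up the contributions.

\subsection{Perfect roots}

Let $\Phi$ be of type $E_6$, $E_7$, $E_8$, or $F_4$, and let $n$ be its rank. Color the vertices of the Dynkin diagram with two colors, so that adjacent vertices have different colors.

\begin{defn}
A root is \emph{monochromatic} if it is orthogonal to all the simple roots of one of the two colors.
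\end{defn}

No simple root is monochromatic, since it is orthogonal neither to itself nor to its neighbors.

\begin{lem}\label{color}
Let $\beta$ be a long root with $\beta,-\beta\notin\Delta$. Then $\beta$ is perfect if and only if it is monochromatic.
\end{lem}
\begin{proof}
We may assume that $\beta>0$. Label each vertex $\alpha$ by $(\alpha,\beta)\in\{0,\pm1\}$, and call it \emph{marked} if its label is nonzero. Thus $\beta$ is monochromatic exactly when all marked vertices have the same color. Call a path a \emph{link} if its labels read $1,0,\dots,0,-1$. The sum of a link lies in $\Delta_\beta$, because a decomposition into two positive roots must cut the link into two subpaths, neither of which has sum orthogonal to $\beta$. This sum is odd exactly when the ends of the link have the same color. In particular, if some link has only two vertices, then $\beta$ is neither perfect nor monochromatic. Assume that there is no such link.

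We claim that any two marked vertices $p$ and $q$ are joined by a chain of links. It is enough to treat the case where the path $P$ from $p$ to $q$ has no other marked vertex. If $P$ is not a link, its sum has inner product $\pm2$ with $\beta$. So this sum is $\beta$, and $p$ and $q$ have label $1$. Now $P$ is not the whole diagram, since the diagram of $E_n$ is not a path and the sum of the simple roots of $F_4$ is short. A vertex outside $P$ and adjacent to it has label $-1$. By our assumption it is adjacent to neither $p$ nor $q$, so it is linked to both. This proves the claim.

If $\beta$ is perfect, the claim shows that all marked vertices have the same color. For the converse, let $k$ be the number of marked vertices. By the claim there are at least $k-1$ links. Their sums and the $n-k$ unmarked vertices are distinct elements of $\Delta_\beta$, and they exhaust it because $|\Delta_\beta|\le n-1$. If $\beta$ is monochromatic, they are all odd.
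\end{proof}

For the simple roots we use a root system version of the exchange of the two neighbors of a peak in \cite[Lemma 4.3]{BC}.

\begin{lem}\label{simple}
Let $\alpha$ and $\alpha'$ be adjacent long simple roots. Then $S(\alpha)+S(-\alpha')=0=S(\alpha')+S(-\alpha)$.
\end{lem}
\begin{proof}
The reflection $s=s_\alpha s_{\alpha'}s_\alpha$ in the even root $\alpha+\alpha'$ preserves parity. It sends $\alpha$ to $-\alpha'$ and $\alpha'$ to $-\alpha$, and it permutes the other odd positive roots. So $w\mapsto ws$ maps the elements summed in $S(\alpha)$ bijectively to those summed in $S(-\alpha')$. If $w(\alpha)=\theta$, then $w(\alpha')<0$, because $(w(\alpha'),\theta)=-1$. Hence $\alpha'$ is an inversion of both $w$ and $ws$, and $\alpha$ is an inversion of neither. Therefore $L(ws)=L(w)$, and the two terms cancel. The second equality follows by symmetry.
\end{proof}

\subsection{Type $E$}

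We use the coordinates of \cite[Plates V--VII]{Bou}. The roots of $E_8$ are the vectors $\pm e_i\pm e_j$ in $\mathbb R^8$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. We denote the latter by their signs. The simple roots are
\[
\alpha_1=\sv{+------+},\qquad \alpha_2=e_1+e_2,\qquad \alpha_i=e_{i-1}-e_{i-2}\quad(3\le i\le 8),
\]
and the height of a root is its inner product with $(0,1,2,3,4,5,6,23)$. The system $E_n$ has simple roots $\alpha_1,\dots,\alpha_n$. It is cut out by $v_7=-v_8$ if $n=7$ and by $v_6=v_7=-v_8$ if $n=6$. Its diagram is the path $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_n$ with $\alpha_2$ attached to $\alpha_4$. For $n=6,7,8$ the highest root has height $H=11,17,29$, and $\Phi_\theta$ has type $A_5$, $D_6$, $E_7$.

\begin{pro}\label{typeE}
Let $\Phi$ be of type $E_n$. Then
\[
F(\Phi)=F(\Phi_\theta)\sum_k\left(x^{(H-k)/2}-x^{(H+k)/2}\right),
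\]
where $k$ runs through the list $5,11$ if $n=6$, the list $1,5,5,9,9,11,13,17$ if $n=7$, and the list $5,9,11,15,17,19,23,29$ if $n=8$.
\end{pro}
\begin{proof}
Let $I:=\{\alpha_2,\alpha_3,\alpha_5\}$ and $I':=\{\alpha_1,\alpha_4,\alpha_6\}$. If $n=8$, add $\alpha_7$ to $I$ and $\alpha_8$ to $I'$. These are the two color classes, except that $\alpha_7$ is missing from $I$ when $n=7$. We have
\begin{align*}
v\perp I&\iff v_1=v_2=0,\ \ v_3=v_4 &&(\text{and }v_5=v_6\text{ if }n=8),\\
v\perp I'&\iff v_2=v_3,\ \ v_4=v_5,\ \ v_1+v_8=v_2+\dots+v_7 &&(\text{and }v_6=v_7\text{ if }n=8).
\end{align*}
The solutions of the form $\pm e_i\pm e_j$ can be read off. A positive half-integral root has $v_8=\frac12$ and is not orthogonal to $I$. If it is orthogonal to $I'$, it is determined by the signs of $v_2,v_4,v_6$. This gives the following positive roots, listed with their heights.
\[
\begin{array}{c|c|l|l}
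n & \perp & \text{positive roots} & \text{heights}\\ \hline
6 & I & e_3+e_4 & 5\\
  & I' & \sv{+++++--+} & 11\\ \hline
7 & I & e_6-e_5,\ \ e_3+e_4,\ \ e_5+e_6,\ \ e_8-e_7 & 1,5,9,17\\
  & I' & e_1+e_6,\ \ \sv{-++--+-+},\ \ \sv{+++++--+},\ \ \sv{---+++-+} & 5,9,11,13\\ \hline
8 & I & e_3+e_4,\ \ e_5+e_6,\ \ e_8-e_7,\ \ e_7+e_8 & 5,9,17,29\\
  & I' & \sv{+++++--+},\ \ \sv{+++--+++},\ \ \sv{+--+++++},\ \ e_8-e_1 & 11,15,19,23
\end{array}
\]
These are the monochromatic positive roots together with, for $n=7$, the root $\alpha_7=e_6-e_5$. The latter is perfect, because $\Delta_{\alpha_7}=\{\alpha_1,\dots,\alpha_5,e_5+e_6\}$. Indeed, two positive roots with sum $e_5+e_6$ have $v_8=0$, so they are $e_5\pm e_i$ and $e_6\mp e_i$ with $i\le4$, and are not orthogonal to $\alpha_7$. The other simple roots and their negatives cancel by Lemma~\ref{simple}, applied to the edges $\alpha_1\alpha_3$, $\alpha_2\alpha_4$, $\alpha_5\alpha_6$ and, if $n=8$, $\alpha_7\alpha_8$. By Lemmas~\ref{orbit} and~\ref{color},
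\[
F(\Phi)=F(\Phi_\theta)\sum_\beta\bigl(m(\beta)+m(-\beta)\bigr),
\]
where $\beta$ runs through the roots listed for $E_n$.

Let $\beta$ be such a root, of height $k$, and say $\beta\perp I$ (the argument for $I'$ is the same). Put
\[
M_\pm:=\{\alpha\in\Phi^+:(\alpha,\beta)=\pm1\},\qquad\text{so that}\quad N(\beta)=M_-,\quad N(-\beta)=M_+\cup\{\beta\}.
\]
No $\alpha\in M_\pm$ is orthogonal to $I$. Otherwise the three roots $\alpha$, $\beta$, and $\alpha\mp\beta$ would be orthogonal to $I$, hence all odd by the table, which is impossible. Send $\alpha$ to $s_\gamma(\alpha)$, where $\gamma$ is the first element of $I$ not orthogonal to $\alpha$. Since the elements of $I$ are orthogonal to $\beta$ and to each other, this is an involution of $M_\pm$, and it changes the height by $1$. So exactly half of the roots in $M_\pm$ are odd, and
\[
m(\beta)=x^{|M_-|/2},\qquad m(-\beta)=-x^{1+|M_+|/2}.
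\]
It remains to find the two cardinalities. As all roots have squared length $2$, the sum of the positive roots has inner product $2$ with each simple root. Hence $|M_+|-|M_-|+2=2\hgt(\beta)$ for every positive root $\beta$. The number $|M_+|+|M_-|=|\Phi^+\setminus\Phi_\beta|-1$ does not depend on $\beta$, and taking $\beta=\theta$, for which $M_-=\emptyset$, shows that it is $2H-2$. Thus $|M_-|=H-k$ and $|M_+|=H+k-2$.
\end{proof}

\subsection{Types $F_4$ and $G_2$}

\begin{pro}\label{typeFG}
We have $F(F_4)=(1+x^2)(1-x^6)\,F(C_3)$ and $F(G_2)=(1-x^2)^2$.
\end{pro}
\begin{proof}
The long roots of $F_4$ are $\pm e_i\pm e_j$, and the short ones are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. In the order of the diagram, the simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$, and $\frac12(1,-1,-1,-1)$. Heights are inner products with $(8,3,2,1)$, and $\Phi_\theta$ has type $C_3$. The two long simple roots are adjacent. So, by Lemmas~\ref{color} and~\ref{simple}, only the monochromatic long roots contribute. These are $\pm\theta=\pm(e_1+e_2)$ and $\pm\beta:=\pm(e_2+e_3)$.

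We have $m(\theta)=1$. The set $N(\beta)$ consists of $e_1-e_2$, $e_1-e_3$, and $\frac12(1,-1,-1,\pm1)$, of heights $5,6,2,1$, so $m(\beta)=x^2$. There are $24$ positive roots in $F_4$, of which $14$ are odd, and $9$ in $C_3$, of which $6$ are odd. Hence $m(v)m(-v)=-x^8$ for every perfect long root $v$. The four contributions add up to $1+x^2-x^6-x^8$.

In $G_2$ the positive roots, in angular order, have heights $1,4,3,5,2,1$, and the inversion sets are the initial and final segments of this list. Hence $F(G_2)=1+2(-x+x-x^2+x^3-x^3)+x^4$.
\end{proof}

\section{Product formulas for Weyl groups}

We now multiply out the recurrences of the last two sections.

\begin{thm}\label{main}
Let $\Phi$ be an irreducible crystallographic root system. Then
\[
\sum_{w\in W}(-1)^{\ell(w)}x^{L(w)}=
\begin{cases}
\prod\limits_{i=2}^n\bigl(1+(-1)^{i-1}x^{\lfloor i/2\rfloor}\bigr), & \text{in type }A_{n-1},\\[2ex]
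\prod\limits_{i=1}^n(1-x^i), & \text{in type }B_n,\\[2ex]
(1-x^{\lceil n/2\rceil})\prod\limits_{i=1}^{\lfloor n/2\rfloor}(1-x^{2i})\prod\limits_{i=1}^{\lfloor (n-1)/2\rfloor}(1-x^{2i}), & \text{in type }C_n,\\[2ex]
\prod\limits_{i=2}^n\bigl(1+(-1)^{i-1}x^{\lfloor i/2\rfloor}\bigr)^2, & \text{in type }D_n,\\[2ex]
(1-x^2)(1-x^4)(1-x^6)(1-x^8), & \text{in type }E_6,\\[1ex]
\prod\limits_{i=2}^8(1-x^i), & \text{in type }E_7,\\[2ex]
(1-x^8)\prod\limits_{i=1}^7(1-x^{2i}), & \text{in type }E_8,\\[2ex]
(1-x^2)^2(1-x^4)(1-x^6), & \text{in type }F_4,\\[1ex]
(1-x^2)^2, & \text{in type }G_2.
\end{cases}
\]
\end{thm}
\begin{proof}
We have $F(A_0)=F(D_1)=1$ and $F(B_1)=F(C_1)=1-x=f_2$. Proposition~\ref{classical} therefore gives types $A$, $B$, and $D$, and shows that $F(C_n)=F(A_{n-1})F(A_n)$. This is the stated product, because $f_{2i}=1-x^i$ and $f_{2i}f_{2i+1}=1-x^{2i}$. In particular
\[
F(C_3)=(1-x^2)^3,\qquad F(A_5)=(1-x^2)(1-x^3)(1-x^4),\qquad F(D_6)=F(A_5)^2 .
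\]
Types $F_4$ and $G_2$ now follow from Proposition~\ref{typeFG}. Finally, Proposition~\ref{typeE} reads
\begin{align*}
F(E_6)/F(A_5)&=1+x^3-x^8-x^{11}=(1+x^3)(1-x^8),\\[1ex]
F(E_7)/F(D_6)&=1+x^2+x^3+2x^4+2x^6+x^8-x^9-2x^{11}-2x^{13}-x^{14}-x^{15}-x^{17}\\
&=(1+x^3)(1+x^4)(1-x^5)(1-x^7)/(1-x^2),\\[1ex]
F(E_8)/F(E_7)&=1+x^3+x^5+x^6+x^7+x^9+x^{10}+x^{12}\\
&\qquad-x^{17}-x^{19}-x^{20}-x^{22}-x^{23}-x^{24}-x^{26}-x^{29}\\
&=(1+x^3)(1+x^5)(1+x^6)(1+x^7)(1-x^8),
\end{align*}
which gives the remaining three formulas.
\end{proof}

\begin{rmk}\label{correct}
In the 2017 version of \cite[Theorem 6.1]{BC} the entry for $C_n$ is $(1-x^{\lceil n/2\rceil})\prod_{i=1}^{\lceil n/2\rceil}(1-x^{2i})^2$ and the entry for $F_4$ is $(1-x^2)^2(1-x^4)^2$. Both have the wrong degree. Only the longest element has every simple root as an inversion, so the degree of $F(\Phi)$ is the number of odd positive roots. This number is $n(n+1)/2$ for $C_n$ and $14$ for $F_4$. The other entries there agree with Theorem~\ref{main}.
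\end{rmk}

\begin{rmk}
The multivariate results of \cite[\S 5]{BC} are not needed above, but they come from the same four vectors. In $B_n$ let $t_{e_i}$ be $-x_1$ for odd $i$ and $-x_2$ for even $i$. For $i<j$ let $(t_{e_j-e_i},t_{e_i+e_j})$ be $(-y,-z_1)$ if $j-i$ is odd and $(-1,-z_2)$ otherwise, and call the resulting sum $P_n(x_1,x_2)$. Exchanging $e_{i-1}$ and $e_{i+1}$ preserves these weights, so only $\pm e_1$ and $\pm e_n$ contribute. With $\varepsilon$ and $a$ as in \S 4, $Z:=z_1^az_2^{n-1-a}$, and the index of $x_n$ read modulo $2$, equation \eqref{coset} gives
\[
P_n(x_1,x_2)=(1-x_ny^aZ)\,P_{n-1}(x_1,x_2)+\varepsilon(y^a-x_1Z)\,P_{n-1}(x_2,x_1).
\]
This is the recurrence behind the formulas of \cite[\S 5.1]{BC}. For $x_1=x_2=-1$ the sum $P_n$ is twice the corresponding sum in type $D_n$, and the recurrence becomes $P_n=(1+\varepsilon y^a)(1+\varepsilon Z)P_{n-1}$. Setting $z_1=1$ or $z_2=1$ gives the two bivariate formulas of \cite[\S 5.2]{BC}.
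\end{rmk}

\end{document}
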